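\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\ee}{{\rm e}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf ALMOST SURE FLUCTUATION RELATIONS FOR STOCHASTIC FLOWS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Gallavotti-Cohen fluctuation theorem concerns one given dynamics
and assumes uniform hyperbolicity. Its stochastic versions need no
hyperbolicity, but they average over the noise. We prove a fluctuation theorem
for almost every single realization of a non-degenerate dissipative stochastic
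flow, in any dimension $d$ and without hyperbolicity. For a chaotic
time-reversible flow, the only further input is the Lyapunov dimension $D$.
The full large deviation principle, with the rate function known from Anosov
systems, holds with respect to the volume if $D>d/2$, and with respect to the
singular steady state if $D>d-1$. The value $d/2$ is a sharp threshold. In the
steady state, the Gallavotti-Cohen symmetry of the generating function holds
near the origin if $D>d/2$ and fails if $D<d/2$.
\end{abstract}

\section{Introduction}

{\bf Fluctuation relations} compare the probabilities of opposite values of the
entropy production. They were found numerically in \cite{ECM}, and a transient
version, an identity valid at all times, followed in \cite{ES}. The stationary
version lies deeper. The steady state of a dissipative dynamics is singular,
and one has to prove that the phase-space contraction obeys a large deviation
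principle with respect to it. Gallavotti and Cohen \cite{GC} did this for
reversible transitive Anosov systems. Their {\bf chaotic hypothesis} proposes
that other chaotic systems behave in the same way. A recent account is given in
\cite{CJPS}.

The hypothesis contains two assumptions: the dynamics is uniformly hyperbolic,
and its attractor and repeller are interwoven. The first one is seldom true.
The second one is expected to break down under strong driving, and what then
becomes of the relation has long been debated \cite{BG,GZG}. Kurchan
\cite{Kur07} argued that the theorem needs orbits that bridge the attractor and
the repeller at no cost.

Both difficulties disappear when one adds noise and averages over it
\cite{Kur98,LS}. Chetrite and Gaw\c{e}dzki \cite{CG} gave a unified treatment
of such averaged relations for diffusion processes and for their tangent
processes. They closed by asking for fluctuation relations for the whole flow,
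in which all trajectories feel the same noise. This question leads back to the
setting of Gallavotti and Cohen. Once the realization of the noise is fixed,
the flow is a deterministic non-autonomous system and only the initial point is
random. Its steady state is a singular SRB measure \cite{LeJan,LY1}, and
nothing makes it uniformly hyperbolic.

The large deviation principles that we know of for such systems rest on
structure that a general flow lacks. The deterministic theory \cite{Young,Kifer}
was extended to small random perturbations of Axiom A systems in \cite{LZ}, and
to random hyperbolic maps by spectral methods in \cite{DFGV}. The recent general
result \cite{LZZ} assumes specification and uniform estimates on Bowen balls.
The fluctuation theorem of \cite{BGG} concerns small random perturbations of
Anosov maps of the torus.

Here we drop hyperbolicity altogether. Invariant measures may have vanishing
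exponents and different numbers of positive ones. The interweaving of attractor
and repeller is replaced by the inequality
\[
D+D'>d
\]
between the Lyapunov dimensions of the flow and of its inverse. Under this
condition we obtain, for almost every realization, a full large deviation
principle with the same rate function as in the Anosov case. We also show that
the inequality marks the border of validity of the stationary fluctuation
relation: if $D+D'<d$, the relation is false. The main step is to construct the
bridges of \cite{Kur07}. These are orbits that follow the attractor, pass to the
repeller, and in this way join two exponentially small sets.

Several tools are borrowed. The upper bound uses an entropy functional with a
prescribed law of the environment, as for random walks in random media
\cite{RSY}, and a partition due to Ma\~n\'e \cite{Mane}. The two-point estimates
build on \cite{BS,DKK}, on the dimension formula of \cite{LY2} and on an integral
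bound of Falconer \cite{Fal}. The second-moment treatment of intersections goes
back to Mattila \cite{Mat}, and the covering argument to \cite{DO}.

Sect.\,\ref{sec:flows} describes the flows and gives examples, and
Sect.\,\ref{sec:res} states the results. Sects.\,\ref{sec:two} and
\ref{sec:bundles} collect estimates on pairs and on bundles of orbits. The
generating function is computed in Sect.\,\ref{sec:gen}. The bridges are built
in Sect.\,\ref{sec:bridge}. They give the fluctuation theorem in
Sect.\,\ref{sec:glue} and the threshold in Sect.\,\ref{sec:thr}.
Sect.\,\ref{sec:concl} lists what remains open. Three technical arguments are
placed in the Appendices.

\section{Forward and backward flows}
\label{sec:flows}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$, with
distance $|x-y|\leq1$ and normalized volume $m$. We consider the Stratonovich
equation
\begin{equation}
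\dot x=u(x)+\sum_{j=1}^l v_j(x)\,\eta^j_t ,
\label{SDE}
\end{equation}
where the vector fields are smooth and the $\eta^j$ are independent white noises.
It generates a flow of diffeomorphisms $\phi_{s,t}$, with
$\phi_{t,s}=\phi_{s,t}^{-1}$ \cite{Kunita}. We write $\phi_t=\phi_{0,t}$ and
$x_t=\phi_t(x)$, and $\phi\nu$ for the image of a measure $\nu$. The
$\sigma$-algebra of the noise between times $s$ and $t$ is $\CF_{s,t}$. Let
$K_t\geq2$ be the maximum of $2$ and of the $C^2$ norms of
$\phi_{t,t+r}^{\pm1}$, $0\leq r\leq1$. For integer $t$, the $K_t$ are i.i.d.\
and have all moments \cite{Kif88}. The {\bf phase-space contraction} is
\[
W_{s,t}(x)=-\ln|\det\nabla\phi_{s,t}(x)|,\qquad W_T=W_{0,T}.
\]

The {\bf backward flow} is $\phi'_{s,t}=\phi_{-s,-t}$. It solves
Eq.\,(\ref{SDE}) with $-u$ in place of $u$ and with the reversed noise. This is
the natural time inversion of \cite{CG}. Primes on $W$, $D$, $\lambda_i$, $e$,
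$\zeta$ and $I$ refer to it. The flow is {\bf time-reversible} if a smooth
involution of $M$ conjugates $\phi'$ to a flow with the law of $\phi$. A single
realization has no such symmetry.

Throughout the paper we assume the following {\bf non-degeneracy} conditions.
\begin{itemize}
\item[(N1)] The two-point motion on $M^{(2)}=\{(x,x'):x\neq x'\}$ and the motion
of a tangent vector on $TM\setminus0$ satisfy the parabolic H\"ormander
condition everywhere.
\item[(N2)] For both flows and each compact $K\subset M^{(2)}$, the two-point
transition density is positive on $K\times K$ at all large times.
\end{itemize}
Both hold, whatever the drift and the noise amplitude, if the lifts of the $v_j$
span the tangent spaces of $M^{(2)}$ and of $TM\setminus0$. They imply that the
one-point transition density is smooth, and positive at large times. We choose
the unit of time so that, for both flows and all $f\geq0$,
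\begin{equation}
C^{-1}\int f\,dm\ \leq\ \E f(\phi_1(x))\ \leq\ C\int f\,dm .
\label{one}
\end{equation}
From now on all times are integers. The letters $C,c$ denote positive constants
that may change from line to line. ``Eventually'' means almost surely for all
large $T$.

The one-point motion has a unique stationary law $\pi$. The {\bf steady state}
of the realization $\omega$ is the almost sure weak limit
$\pi_\omega=\lim_n\phi_{-n,0}\pi$ \cite{LeJan}. Let
$\lambda_1\geq\dots\geq\lambda_d$ be the Lyapunov exponents of $\pi$. The mean
entropy production $\bar w=-\sum\lambda_i$ is non-negative, and it is positive
unless the flow preserves a smooth measure \cite{Bax}. Let $\Sigma$ be the concave
function on $[0,d]$ that interpolates linearly the values
$\Sigma(k)=\lambda_1+\dots+\lambda_k$. The {\bf Lyapunov dimension} is
\[
D=\max\{s\in[0,d]:\Sigma(s)\geq0\}.
\]
If $\lambda_1>0$ then $\Sigma>0$ on $(0,D)$. The {\bf overlap condition} reads
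\begin{equation}
\lambda_1>0,\qquad\lambda_1'>0,\qquad D+D'>d .
\tag{O}
\end{equation}
For a time-reversible flow it says that $\lambda_1>0$ and $D>d/2$. Its analogue
is automatic for Anosov diffeomorphisms, where $D$ and $D'$ exceed the unstable
and the stable dimension, respectively.

\stm{Example 1.}Flows near equilibrium

\smallskip\noindent
Let the $v_j$ be divergence-free and make the two-point motion elliptic, and let
their 1-jets span all trace-free jets at each point. If $u$ is divergence-free
too, then $\lambda_1>0$ \cite{Bax} and $D=D'=d$. The motion of flags is elliptic,
so the exponents depend continuously on $u$ by the Furstenberg-Khasminskii
formula. Hence (O) and $D>d-1$ persist under small dissipative perturbations of
the drift.

\stm{Example 2.}Compressible Kraichnan flow

\smallskip\noindent
On the torus, take $u=0$ and a homogeneous noise made of a constant mode and of
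the Fourier modes along the axes and the main diagonals. The weights may be
chosen so that the velocity gradient is isotropic, with any compressibility
degree $\wp\in(0,1)$. The flow is time-reversible, (N1) and (N2) hold by
ellipticity, and
\[
\lambda_i\ \propto\ d(d-2i+1)-2\wp\,(d+(d-2)i),
\]
see \cite{FGV}. For $d=3$ the flow is chaotic if $\wp<3/4$. One has $D>d-1$ for
$\wp<1/3$, $D>d/2$ for $\wp<6/13$, and $D<d/2$ for $\wp>6/13$.

\section{Almost sure fluctuation relations}
\label{sec:res}

We view $\omega$ as the i.i.d.\ sequence of the paths
$\omega_t=(\phi_{t,t+r})_{0\leq r\leq1}$ in ${\rm Diff}^2(M)$. It belongs to a
Polish space $\Omega$ and has law $\PP$. The skew product $\Theta$ on
$\Omega\times M$ shifts $\omega$ and sends $x$ to $x_1$. Let $\CM$ be the set of
$\Theta$-invariant probability measures with marginal $\PP$, and $\CM_e$ the
subset of ergodic ones. For $\mu\in\CM_e$, the {\bf index} $k(\mu)$ is the number
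of positive Lyapunov exponents and $\Lambda(\mu)$ is their sum. The fibre entropy
$h(\mu)$ is the entropy of $\Theta$ relative to the noise. By Ruelle's inequality
\cite{KL}, the {\bf cost}
\[
I(\mu)=\Lambda(\mu)-h(\mu)
\]
is non-negative.

An {\bf observable} is a continuous function $\psi(\omega_0,x)$, real or
vector-valued, whose supremum norm and Lipschitz constant in $x$ are integrable.
We put $S_{a,b}\psi=\sum_{a\leq t<b}\psi(\omega_t,x_t)$ and $S_T=S_{0,T}$. The
contraction $W_T$ is such a sum. Define
\[
p(\psi)=\sup_{\mu\in\CM_e}\big[\mu(\psi)-I(\mu)\big],\qquad
\zeta_\psi(w)=\sup_\alpha\big[\alpha\cdot w-p(\alpha\cdot\psi)\big].
\]
Thus $\zeta_\psi$ is the largest lower semicontinuous convex function with
$\zeta_\psi(\mu(\psi))\leq I(\mu)$ on $\CM_e$. For the contraction we abbreviate
$e(\alpha)=p(-\alpha W_1)$ and $\zeta=\zeta_{W_1}$.

\stm{Theorem 1 (Generating function).}{\it For every real observable, almost
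surely,
\begin{equation}
\lim_{T\to\infty}\frac1T\ln\int\ee^{S_T\psi}dm=p(\psi),\qquad
\limsup_{T\to\infty}\frac1T\ln\int\ee^{S_T\psi}d\pi_\omega\leq p(\psi).
\label{press}
\end{equation}
Moreover,}
\begin{equation}
e(\alpha)=e'(1-\alpha),\qquad \zeta(w)=\zeta'(-w)-w .
\label{GC}
\end{equation}

\stm{Theorem 2 (Fluctuation theorem).}{\it Assume {\rm(O)} and let $\nu=m$. For
every vector-valued observable, almost surely, and for all Borel sets $A$,
\[
-\inf_{A^\circ}\zeta_\psi\leq\liminf_{T\to\infty}\frac1T\ln\nu\Big\{\frac{S_T\psi}T\in A\Big\}
\leq\limsup_{T\to\infty}\frac1T\ln\nu\Big\{\frac{S_T\psi}T\in A\Big\}
\leq-\inf_{\bar A}\zeta_\psi .
\]
If in addition $D>d-1$, the same holds for the steady state $\nu=\pi_\omega$.}

\medskip\noindent
The large deviation principle for the empirical measures on $M$ follows by a
projective limit. Only the initial point is random in these statements. The rate
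function is the same for almost all realizations, and it is not the one of the
noise-averaged theory, which also counts the fluctuations of $\omega$.

\stm{Theorem 3 (Threshold in the steady state).}{\it
\begin{itemize}
\item[\rm(a)] Under {\rm(O)}, there is $\alpha_0>0$ such that, almost surely,
\[
\lim_{T\to\infty}\frac1T\ln\int\ee^{-\alpha W_T}d\pi_\omega=e(\alpha)
\qquad\text{if }\ |\alpha|<\alpha_0\ \text{ or }\ |1-\alpha|<\alpha_0 .
\]
\item[\rm(b)] If $D+D'<d$, there is $c>0$ such that eventually
\[
\int\ee^{-W_T}d\pi_\omega\leq\ee^{-cT},\qquad\text{and hence}\qquad
\pi_\omega\{W_T\leq-wT\}\leq\ee^{-(w+c)T}\ \text{ for all }w .
\]
\end{itemize}}

For a time-reversible flow, $W'_T$ differs in law from $W_T$, composed with the
involution, only by bounded boundary terms. Hence $e'=e$ and $\zeta'=\zeta$.
Since $W_T/T\to\bar w$ for almost all points, both for $m$ and for $\pi_\omega$,
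one has $\zeta(\bar w)=0$, and $\zeta$ is finite on $[-\bar w,\bar w]$. Finally,
$|W_T|\leq CT$ eventually, so the bound in (b) extends to
$\int\ee^{-\alpha W_T}d\pi_\omega$ with $\alpha$ near $1$. We obtain

\stm{Corollary (Gallavotti-Cohen relation).}{\it Let the flow be time-reversible
with $\lambda_1>0$. Suppose that $\nu=m$ and $D>d/2$, or that $\nu=\pi_\omega$ and
$D>d-1$. Then almost surely, for all $w$ with $\zeta(w)<\infty$,
\begin{equation}
\lim_{\epsilon\to0}\ \limsup_{T\to\infty}\
\Big|\frac1T\ln\frac{\nu\{|W_T/T-w|<\epsilon\}}{\nu\{|W_T/T+w|<\epsilon\}}-w\Big|=0 .
\label{ratio}
\end{equation}
In the steady state, the symmetry $\alpha\leftrightarrow1-\alpha$ of the
generating function holds for all small $\alpha$ if $D>d/2$. If $D<d/2$, it fails
for all small $\alpha$, and Eq.\,{\rm(\ref{ratio})} fails at $w=\bar w$.}

\medskip\noindent
In Example 2 with $d=3$, the stationary relation therefore breaks down at
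$\wp=6/13$, well inside the chaotic regime. The relation averaged over the noise
holds for every $\wp$ and does not see this transition.

\section{Pairs of orbits}
\label{sec:two}

All statements of this section hold for both flows. Let $Q_n(x,x';y,y')$ be the
two-point transition density, and put $\rho=|x-x'|$, $\rho'=|y-y'|$.

\stm{Lemma 1.}{\it One has}
\begin{equation}
Q_1\leq C\rho^{-d}\min(1,\rho/\rho')^{d+1},\qquad
|\nabla_{y'}Q_1|\leq C\rho^{-d-1}.
\label{Q1}
\end{equation}

\noindent The proof is in Appendix A. For $0\leq a\leq d$, the first bound gives
$Q_1\leq C\rho^{-a}\rho'^{\,a-d}$. The moments of $K_t$ then give
\begin{equation}
Q_n\leq\ee^{Cn}\rho^{-a}\rho'^{\,a-d}.
\label{Qn}
\end{equation}

We shall use two elementary facts. The first follows by expanding the
exponential:
\begin{equation}
\sup_x\E X(x)<0,\quad\sup_x\E\,\ee^{|X(x)|}<\infty\quad\Longrightarrow\quad
\sup_x\E\,\ee^{\theta X(x)}<1\ \text{ for small }\theta>0 .
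\label{trick}
\end{equation}
The second concerns the singular values $\varsigma_1\geq\dots\geq\varsigma_d$. By
the subadditive ergodic theorem and (\ref{one}),
\begin{equation}
\sup_x\E\,\big|n^{-1}\ln\varsigma_i(\nabla\phi_n(x))-\lambda_i\big|\to0 .
\label{King}
\end{equation}

For a positive measure $\sigma$ of mass $|\sigma|$, the {\bf potential} and the
{\bf energy} are
\[
U_a(x,\sigma)=\int|x-x'|^{-a}\sigma(dx'),\qquad
\CE_a(\sigma)=\int U_a(x,\sigma)\,\sigma(dx).
\]

\stm{Lemma 2.}{\it Let $\lambda_1>0$ and $0<a<D$. For each small $\theta>0$ there
are $C,c,\rho_0>0$ such that, for all $x,x',\sigma$ and $n$,}
\begin{gather}
\E\,U_a(x_n,\phi_n\sigma)^\theta\leq C\big(\ee^{-cn}U_a(x,\sigma)^\theta+|\sigma|^\theta\big),
\label{pot}\\
\PP\{|x_t-x'_t|\leq\rho_0\ \text{ for }\ 0\leq t\leq n\}\leq C\ee^{-cn}|x-x'|^{-a\theta}.
\label{stay}
\end{gather}

\noindent{\bf Proof.} Write $\phi_{\tau+1}=\Phi\circ\phi_1$ with
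$\Phi=\phi_{1,\tau+1}$, and condition on $\Phi$ and on $y=x_1$. By (\ref{one}),
the conditional density of $x_1'$ is at most $CQ_1$. The conditional expectation
of $|x_{\tau+1}-x'_{\tau+1}|^{-a}$ is therefore at most $\rho^{-a}R(\rho)$, where
\[
R(\rho)=C\rho^{a-d}\int|\Phi(y)-\Phi(y')|^{-a}\min(1,\rho/|y-y'|)^{d+1}\,m(dy').
\]
Since $a<d$, we have $|\ln R|\leq C+a\sum_{t=1}^\tau\ln K_t$. As $\rho\to0$,
$R(\rho)$ tends to a constant times the average of $|\nabla\Phi(y)v|^{-a}$ over
unit vectors $v$.

Pick a non-integer $s\in(a,D)$ with integer part $j$. For any invertible matrix
$A$, the average of $|Av|^{-s}$ is at most $C/\varphi^s(A)$, where
$\varphi^s=\varsigma_1\cdots\varsigma_j\,\varsigma_{j+1}^{s-j}$
\cite[Lemma 2.2]{Fal}. By H\"older's inequality, $R(0+)\leq
C\varphi^s(\nabla\Phi(y))^{-a/s}$, with $C$ independent of $\tau$. As
$\Sigma(s)>0$, (\ref{King}) gives a $\tau$ with $\E\ln R(0+)\leq-2$ for all $y$.
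Put $\bar R=\sup_{\rho\leq\rho_0}R(\rho)$. The law of $y$ is at most $Cm$, so by
dominated convergence $\sup_x\E\ln\bar R\leq-1$ for small $\rho_0$. By
(\ref{trick}), $\sup_x\E\bar R^\theta=\gamma<1$.

If $\sigma$ lives in $B(x,\rho_0)$, the conditional Jensen inequality now gives
\[
\E\,U_a(x_{\tau+1},\phi_{\tau+1}\sigma)^\theta\leq\gamma\,U_a(x,\sigma)^\theta .
\]
The part of a general $\sigma$ outside this ball adds at most $C|\sigma|^\theta$.
Iteration proves (\ref{pot}). Taking $\sigma=\delta_{x'}$ and stopping when the
pair separates proves (\ref{stay}). \done

The functional $\sigma\mapsto\int U_a(x,\sigma)^\theta\sigma(dx)$ is weakly lower
semicontinuous. Thus (\ref{pot}) and Fatou's lemma show that
\begin{equation}
\E\int U_a(x,\pi_\omega)^\theta\,\pi_\omega(dx)<\infty\qquad(0<a<D).
\label{SRB}
\end{equation}

\stm{Lemma 3.}{\it Let $\lambda_1>0$. For each small $b>0$, all probability
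measures $\nu$ and all bounded $f$,}
\[
\E\,\CE_b(\phi_n\nu)\leq C\big(\ee^{-cn}\CE_b(\nu)+1\big),\qquad
\E\Big(\int f\,d(\phi_n\nu-\phi_nm)\Big)^2\leq C\ee^{-cn}\|f\|_\infty^2\,\CE_b(\nu).
\]

\noindent{\bf Proof.} For $\sigma=\delta_{x'}$ and $b=a\theta$, (\ref{pot}) is a
drift inequality for $V=|x-x'|^{-b}$. This is the first claim. The sublevel sets
of $V$ are compact, so (N2) gives a minorization on them. By Harris' theorem
\cite{HM}, a signed measure $\xi$ of total mass zero on $M^{(2)}$ evolves into one
of total variation at most $C\ee^{-cn}|\xi|(V)$. Apply this to
$\xi=(\nu-m)^{\otimes2}$ and integrate $f\otimes f$. \done

\section{Bundles of orbits}
\label{sec:bundles}

Each ergodic measure is followed by a set of initial points whose volume is given
by the cost. This set is thick in $d-k$ directions at the beginning and in $k$
directions at the end.

\stm{Lemma 4.}{\it Fix $\mu\in\CM_e$ of index $k$, an observable $\psi$ and
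$\delta,\gamma>0$. There are $\CF_{a,b}$-measurable sets $E\subset M$, depending
on $a,b,T$, with the following properties. Eventually, for all
$[a,b]\subset[-T,T]$ with $b-a\geq\gamma T$:
\begin{itemize}
\item[\rm(i)] $|S_{a,b}\psi-(b-a)\mu(\psi)|\leq\delta T$ along the orbits with
$x_a\in E$;
\item[\rm(ii)] $m(E)\geq\ee^{-(b-a)I(\mu)-\delta T}$;
\item[\rm(iii)] $m\big(E\cap B(y,r)\cap\phi_{b,a}B(z,r')\big)\leq
\ee^{\delta T}r^{d-k}r'^{\,k}\,m(E)$ for all $y,z,r,r'$.
\end{itemize}}

\stm{Lemma 5.}{\it Assume $\lambda_1,\lambda_1'>0$. Then $1\leq k(\mu)\leq d-1$ on
$\CM_e$. There is $\kappa_0>0$ such that $k(\mu)<D$ whenever $I(\mu)<\kappa_0$.}

\medskip\noindent
For a probability measure $\mu$ on $\Omega\times M$ with marginal $\PP$, let
$H_n(\mu)$ be the mutual information between $x_0$ and $\CF_{0,n}$. The chain rule
and the independence of the increments give
\begin{equation}
H_{n+n'}(\mu)\geq H_n(\mu)+H_{n'}(\Theta^n\mu).
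\label{super}
\end{equation}
On $\CM$ we may therefore define $\CA=\lim_nH_n/n=\sup_nH_n/n$. It is the rate at
which the position reveals the future noise.

\stm{Lemma 6.}{\it $\CA(\mu)\geq I(\mu)$ for $\mu\in\CM_e$.}

\medskip\noindent
The three lemmas are proved with Lyapunov charts in Appendix B.

\section{The generating function}
\label{sec:gen}

We prove Theorem 1. The lower bound in (\ref{press}) is Lemma 4, (i) and (ii), on
the interval $[0,T]$.

For the upper bound, let $\nu$ be $m$ or $\pi_\omega$, and put
$Z_N=\int\ee^{S_N\psi}dm$. Cut $[0,T]$ into blocks of length $N$, each preceded by
a single step. Remove from $S_T\psi$ the terms of the single steps and of the last
incomplete block. This changes it by at most $CT/N+o(T)$. Now average over the
single steps, keeping $\nu$ and the noise in the blocks fixed. By (\ref{one}), the
result is at most a product of independent copies of $CZ_N$, one for each block.
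Markov's inequality, the Borel-Cantelli lemma and the law of large numbers give
\begin{equation}
\limsup_{T\to\infty}\frac1T\ln\int\ee^{S_T\psi}d\nu\leq\liminf_{N\to\infty}\frac1N\,\E\ln Z_N .
\label{sub}
\end{equation}

The measure $\mu_N=Z_N^{-1}\ee^{S_N\psi}\,\PP\otimes m$ has marginal $\PP$. With
$H(\cdot|\cdot)$ denoting the relative entropy,
\[
\E\ln Z_N=\mu_N(S_N\psi)-H(\mu_N|\PP\otimes m)\leq\mu_N(S_N\psi)-H_N(\mu_N).
\]
Measures with marginal $\PP$ form a compact set. On it, $\mu\mapsto\mu(\psi)$ is
continuous and $H_n$ is convex and lower semicontinuous. Let $\mu\in\CM$ be a limit
point of $N^{-1}\sum_{t<N}\Theta^t\mu_N$. Applying (\ref{super}) in each residue
class modulo $n$, we get
\[
nH_N(\mu_N)\geq\sum_{t=0}^{N-n}H_n(\Theta^t\mu_N).
\]
The right hand side of (\ref{sub}) is thus at most $\mu(\psi)-H_n(\mu)/n$ for
every $n$, and so at most $\mu(\psi)-\CA(\mu)$.

The functional $\CA$ is lower semicontinuous. It is also affine, because $H_n$ of
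a mixture of two measures differs from the mixture of their values by at most
$\ln2$. By Bauer's maximum principle, $\mu(\psi)-\CA(\mu)$ attains its maximum at
an extreme point of $\CM$, that is, on $\CM_e$. By Lemma 6 this maximum is at most
$p(\psi)$.

Finally, the change of variables $y=\phi_T(x)$ gives
\[
\int\ee^{-\alpha W_{0,T}}dm=\int\ee^{-(1-\alpha)W_{T,0}}dm .
\]
The function $W_{T,0}$ has the law of $W'_T$, so $e(\alpha)=e'(1-\alpha)$. The
Legendre transform gives the second relation in (\ref{GC}). \done

\section{Bridges between the attractor and the repeller}
\label{sec:bridge}

If $\sigma'$ has density $f'$, we write
$\langle\sigma,\sigma'\rangle=\int f'd\sigma$. The next result says that two
measures of complementary dimensions get connected, even when they live on
exponentially small sets.

\stm{Proposition 1.}{\it Assume {\rm(O)} and let $0<a<d$. There are $\delta_0,C>0$
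with the following property. Let $\nu$ and $\nu'\ll m$ be probability measures
with
\[
\CE_a(\nu)\leq\ee^{\delta_0n},\qquad\CE_{d-a}(\nu')\leq\ee^{\delta_0n},
\]
and suppose that $a<D$ or that $\nu\ll m$. Then}
\[
\PP\{\langle\phi_n\nu,\nu'\rangle<\ee^{-Cn}\}\leq Cn^{-3}.
\]

\noindent{\bf Proof.} We may take $n$ large. Outside an event of probability
$\ee^{-n}$, the Jacobians of all $\phi_{t,t'}$ with $0\leq t,t'\leq n$ lie between
$\ee^{-Cn}$ and $\ee^{Cn}$. If $a\geq D$, then $d-a<D'$, and a change of variables
exchanges $(\phi,\nu,a)$ with $(\phi',\nu',d-a)$. So we assume $a<D$. By (O), we
can choose
\[
a<s<D,\qquad 0<s'<\min(D',d-a),\qquad\beta:=s+s'-d>0 .
\]
Let $\eta<1/4$ be small. For $(1-2\eta)n\leq t\leq(1-\eta)n-1$, put
\[
\nu_t=\phi_t\nu,\qquad\nu'_{t+1}=\phi_{n,t+1}\nu',\qquad g=\phi_{t,t+1},\qquad
Y_t=\langle g\nu_t,\nu'_{t+1}\rangle .
\]
The first three objects are independent. Since
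$\langle\phi_n\nu,\nu'\rangle\geq\ee^{-Cn}Y_t$, it suffices to find one $t$ for
which $Y_t$ is bounded below.

\smallskip\noindent{\it Step 1. Regular parts.} Take $\theta,c$ for which Lemma 2
holds with the exponents $a,s$ for $\phi$ and $s'$ for $\phi'$. Put
$\varrho=\ee^{-cn/2d}$. For each $x$, split $\nu=\nu^{x,1}+\nu^{x,2}$ into its
parts outside and inside $B(x,\varrho)$. Then $U_s(x,\nu^{x,1})\leq\varrho^{-s}$
and $|\nu^{x,2}|\leq\varrho^aU_a(x,\nu)$. As $t\geq n/2$, (\ref{pot}) gives
\[
\E\,U_s(x_t,\phi_t\nu^{x,1})^\theta\leq C,\qquad
\int\E\,U_a(x_t,\phi_t\nu^{x,2})^\theta\,\nu(dx)\leq C\ee^{-3c_1\theta n}\CE_a(\nu)^\theta ,
\]
where $c_1>0$ does not depend on $\eta$. The backward flow acts for a time between
$\eta n$ and $2\eta n$. We choose first $\eta$ and then $\delta_0\leq c_1$ so
small that (\ref{pot}) and the moments of $K_t$ give
\[
\E\int U_{s'}(y,\nu'_{t+1})^\theta\,\nu'_{t+1}(dy)\leq C,\qquad
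\E\,\CE_{d-a}(\nu'_{t+1})\leq\ee^{c_1n/4}.
\]
For $L\geq1$, let $\sigma$ be the restriction of $\nu_t$ to the points $x_t$ with
\begin{equation}
U_s(x_t,\phi_t\nu^{x,1})\leq L,\qquad U_a(x_t,\phi_t\nu^{x,2})\leq\ee^{-c_1n}.
\label{good}
\end{equation}
Let $\sigma'$ be the restriction of $\nu'_{t+1}$ to the points where its potentials
satisfy $U_{s'}\leq L$ and $U_{d-a}\leq\ee^{c_1n/2}$. By Markov's inequality,
\begin{equation}
\E|\nu_t-\sigma|+\E|\nu'_{t+1}-\sigma'|\leq C(L^{-\theta}+\ee^{-c_2n}).
\label{bad}
\end{equation}

\smallskip\noindent{\it Step 2. One switching time.} Let $\CQ_r$ be a partition of
$M$ into cells of diameter at most $r$ and volume at least $cr^d$. Let $R$ be the
operator that spreads a measure uniformly over each cell. The measure
$\xi=\sigma'+R\sigma'$ satisfies, for all balls and uniformly in $r$,
\[
\xi(B(y,\rho))\leq C\min\big(L\rho^{s'},\ \ee^{c_1n/2}\rho^{d-a}\big).
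\]
Summing the first bound in (\ref{Q1}) over dyadic shells, we find, for
$\rho=|x-x'|$,
\[
\iint Q_1(x,x';y,y')\,\xi(dy)\xi(dy')\leq C\min\big(L\rho^{s'-d},\ \ee^{c_1n/2}\rho^{-a}\big).
\]
Integrate this against $\sigma\otimes\sigma$. Use the first term of the minimum on
the first part of the splitting, and the second term on the second part. By
(\ref{good}), for any $\rho_1\leq1$,
\begin{equation}
\iint_{|x-x'|\leq\rho_1}\sigma(dx)\sigma(dx')\iint Q_1\,\xi(dy)\xi(dy')
\leq C\big(L^2\rho_1^\beta+\ee^{-c_1n/2}\big).
\label{near}
\end{equation}

We use (\ref{near}) twice. Let $\E_g$ denote the average over $g$ alone. First fix
$L$ so large that, by (\ref{bad}), $|\sigma|,|\sigma'|\geq1/2$ with probability at
least $1/2$. On this event $\E_g\langle g\sigma,\sigma'\rangle$ is bounded below, by
(\ref{one}). Also $\E_g\langle g\sigma,\sigma'\rangle^2\leq CL^2$, by (\ref{near})
with $\rho_1=1$. The Paley-Zygmund inequality gives a constant $c_3>0$ with
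\begin{equation}
\PP\{Y_t\geq c_3\}\geq c_3 .
\label{PZ}
\end{equation}

Next, define $L,\rho_1,r$, which are powers of $n$, by
\[
L^{-\theta}=L^2\rho_1^\beta=r\rho_1^{-d-1}=n^{-4}.
\]
The signed measure $\sigma'-R\sigma'$ has zero mass in each cell. By the gradient
bound in (\ref{Q1}), the pairs with $|x-x'|>\rho_1$ contribute at most
$Cr\rho_1^{-d-1}$ to $\E_g\langle g\sigma,\sigma'-R\sigma'\rangle^2$. The other pairs
are covered by (\ref{near}). This second moment is therefore at most $Cn^{-4}$.
The discarded parts of $\nu_t$ and $\nu'_{t+1}$ contribute at most $Cn^{-4}$ in
mean, by (\ref{one}) and (\ref{bad}). Hence
\begin{equation}
\PP\big\{|Y_t-\langle g\nu_t,R\nu'_{t+1}\rangle|>c_3/8\big\}\leq Cn^{-4}.
\label{coarse}
\end{equation}

\smallskip\noindent{\it Step 3. Independent trials.} Let $j=\lceil\sqrt n\rceil$ and
\[
\bar Y_t=\big\langle g\,\phi_{t-j,t}\,m,\ R\,\phi_{t+1+j,t+1}\,m\big\rangle .
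\]
For small $b$, and after decreasing $\delta_0$, Lemma 3 bounds the expected
$b$-energies of $\nu_{t-j}$ and $\nu'_{t+1+j}$ by a constant. The image of a
probability measure under $R$ has density at most $Cr^{-d}$, and $R$ is symmetric.
We apply Lemma 3 once to each flow, conditioning on the remaining noise. It shows
that $\langle g\nu_t,R\nu'_{t+1}\rangle-\bar Y_t$ has $L^2$ norm at most
$Cr^{-d}\ee^{-c\sqrt n}$. Together with (\ref{PZ}) and (\ref{coarse}), this gives
\[
\PP\{|Y_t-\bar Y_t|>c_3/4\}\leq Cn^{-4},\qquad\PP\{\bar Y_t\geq3c_3/4\}\geq c_3/2 .
\]
The variables $\bar Y_t$ at times spaced by $2j+1$ are independent, and there are
at least $\eta\sqrt n/3$ such times. The probability that $Y_t<c_3/2$ at all of
them is at most $(1-c_3/2)^{\eta\sqrt n/3}+Cn^{-3}$. \done

\section{The fluctuation theorem}
\label{sec:glue}

Bundles of orbits can now be joined, provided that the index does not increase
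with time.

\stm{Proposition 2.}{\it Assume {\rm(O)}. Let $\mu_1,\dots,\mu_N\in\CM_e$ have
indices $k_1\geq\dots\geq k_N$. Let $t_i>0$ with $\sum t_i\leq1$, and put
$b_i=\lfloor(t_1+\dots+t_i)T\rfloor$, $b_0=0$. Let $\nu=m$, or let $\nu=\pi_\omega$
and $k_1<D$. For every observable $\psi$ and $\epsilon>0$, there are sets
$G_0\supset\dots\supset G_N$, with $G_i$ determined by $\nu$ and $\CF_{0,b_i}$ and
with $\nu(G_0)\geq1/2$, such that eventually
\begin{equation}
\nu(G_i)\geq\ee^{-(t_iI(\mu_i)+\epsilon)T}\nu(G_{i-1}),\qquad
|S_{b_{i-1},b_i}\psi-t_iT\mu_i(\psi)|\leq\epsilon T\ \text{ on }G_i .
\label{glue}
\end{equation}
For $\nu=m$ one has $G_0=M$, and the origin of time may be moved to $-T$.}

\medskip\noindent{\bf Proof.} By Lemma 5, $1\leq k_i\leq d-1$. If $\nu=m$, take
$G_0=M$ and $s\in(k_1,d)$. If $\nu=\pi_\omega$, take $s\in(k_1,D)$, and let $G_0$ be
a set of mass at least $1/2$ on which $U_s(\cdot,\pi_\omega)$ is bounded. It exists
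by (\ref{SRB}). Let $\nu_i$ be the normalized image of $\nu|_{G_i}$ at time $b_i$.
For a small $\delta>0$, put $a_i=k_i+2^{-i}\delta$, where $k_0=k_1$. We show by
induction that eventually
\begin{equation}
\CE_{a_i}(\nu_i)\leq\ee^{C\delta T}.
\label{ind}
\end{equation}
Here and below $C$ may depend on $i$ but not on $\delta$. The case $i=0$ is clear.

For the step $i$, write $k=k_i$ and $\beta=2^{-i}\delta$, so that $a_i=k+\beta$ and
$a_{i-1}\geq k+2\beta$. Reserve the first $n=\lceil C_*\delta T\rceil$ units of
$[b_{i-1},b_i]$ for a bridge; $C_*$ is chosen below. Let $E$ be the set of Lemma 4
for $\mu_i$ on the remaining interval, $\Phi$ the flow over that interval, and
$\nu'$ the normalized volume on $E$. Write $\rho=|y-y'|$ and
$\tilde\rho=|\Phi(y)-\Phi(y')|$. A dyadic summation of (iii) gives, for large $T$,
\[
\iint\rho^{\,k-d+\beta/2}\,\tilde\rho^{\,-k+\beta/2}\,\nu'(dy)\nu'(dy')\leq\ee^{2\delta T}.
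\]
Eventually $\rho\leq\ee^{CT}\tilde\rho$. Multiplying the integrand by
$(\rho/\tilde\rho)^{3\beta/2}$, or by $(\tilde\rho/\rho)^{\beta/2}$, and using
$\tilde\rho\leq\ee^{CT}\rho$ and $\tilde\rho\leq1$ in the second case, we get
\begin{equation}
\iint\rho^{\,k+2\beta-d}\,\tilde\rho^{\,-k-\beta}\,\nu'(dy)\nu'(dy')\leq\ee^{C\delta T},
\qquad\CE_{d-k}(\nu')\leq\ee^{C\delta T}.
\label{two}
\end{equation}
These constants do not depend on $C_*$. We choose $C_*$ so that $\CE_k(\nu_{i-1})$
and $\CE_{d-k}(\nu')$ are at most $\ee^{\delta_0n}$, with the $\delta_0$ of
Proposition 1 for $a=k$.

Let $G_i$ consist of the points of $G_{i-1}$ that lie in $E$ at time $b_{i-1}+n$.
The noise of the bridge is independent of $\nu_{i-1}$, $E$ and $\Phi$. Moreover,
either $\nu_{i-1}\ll m$ or $k<D$. Proposition 1 and the Borel-Cantelli lemma give,
eventually,
\begin{equation}
\nu(G_i)/\nu(G_{i-1})\geq\ee^{-Cn}m(E).
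\label{mass}
\end{equation}
Next consider the measure $\sigma=\nu_i\,\nu(G_i)/\nu(G_{i-1})$. By (\ref{Qn}) with
$a=k+2\beta$ and by (\ref{two}), the average of $\CE_{a_i}(\sigma)$ over the noise
of the bridge is at most
\[
\ee^{Cn}\,\CE_{k+2\beta}(\nu_{i-1})\,\ee^{C\delta T}m(E)^2 .
\]
By Markov's inequality, $\CE_{a_i}(\sigma)$ eventually exceeds this bound by a
factor of at most $T^2$. Dividing by the square of (\ref{mass}) proves (\ref{ind}).

The bridge contributes at most $C\delta T$ to the sum of $\psi$. So (\ref{glue})
follows from (i), (ii) and (\ref{mass}) when $\delta$ is small. The proof used only
Lemma 4 and probabilities that are summable in $T$. For $\nu=m$ it therefore applies
equally to intervals in $[-T,0]$. \done

\noindent{\bf Proof of Theorem 2.} By Theorem 1, almost surely (\ref{press}) holds
for $\alpha\cdot\psi$ with all rational $\alpha$, and then for all $\alpha$ by
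continuity. The averages $S_T\psi/T$ are eventually bounded. The upper bound now
follows from the exponential Chebyshev inequality.

For an open set $A$, the definition of $\zeta_\psi$ as a convex envelope gives
\[
\inf_A\zeta_\psi=\inf\Big\{\sum t_iI(\mu_i)\ :\ \mu_i\in\CM_e,\ t_i>0,\ \sum t_i=1,\
\sum t_i\mu_i(\psi)\in A\Big\},
\]
where the sums are finite. We may label the $\mu_i$ by decreasing index, and
Proposition 2 gives the lower bound. If $D>d-1$, then $k_1<D$ by Lemma 5, and the
proposition applies to $\pi_\omega$ as well. A countable base of open sets yields a
single exceptional null set. \done

\section{The threshold in the steady state}
\label{sec:thr}

\subsection{Overlapping attractor and repeller}

We prove Theorem 3(a). The upper bound is part of Theorem 1. Both $|e(\alpha)|$ and
$|\mu(\alpha W_1)|$ are at most $C|\alpha|$. For small $\alpha$, a measure that
nearly attains the supremum $e(\alpha)$ therefore has small cost. By Lemma 5 its
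index is less than $D$, and Proposition 2 with $N=1$ gives the lower bound.

Now let $\alpha$ be close to $1$. Fix $a<D$ with $0<d-a<D'$. Let $\theta,c$ be the
constants of Lemma 2 for the backward flow and the exponent $d-a$, and put
$\kappa=c/5$. Let $\psi'=-(1-\alpha)W'_1$. By (\ref{GC}) and the preceding remark,
if $|1-\alpha|$ is small, then for any $\epsilon_1>0$ the backward flow has an
ergodic measure $\mu'$ with
\[
\mu'(\psi')-I'(\mu')\geq e(\alpha)-\epsilon_1,\qquad I'(\mu')\leq\kappa .
\]
Fix a small $\gamma>0$ and a large $N$. Apply Proposition 2 to the backward flow,
started from $m$ at time $T$, with $N$ copies of $\mu'$, $t_i=(1-\gamma)/N$ and
$\epsilon\leq\kappa t_i$. The construction stops at the time $n=T-b_N\approx\gamma T$.
Let $\nu_i$ be the normalized images, as before, and put
\[
A_i=\int U_{d-a}(y,\nu_i)^\theta\,\nu_i(dy),\qquad L=t_iT .
\]
By (\ref{glue}), $\nu_i$ is at most $\ee^{2\kappa L}$ times the image of $\nu_{i-1}$
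under the flow. So (\ref{pot}) and Markov's inequality give, eventually,
\[
A_i\leq CT^2\ee^{4\kappa L}\big(\ee^{-cL}A_{i-1}+1\big)\leq A_{i-1}+\ee^{cT/N}.
\]
Hence a part of $\nu_N$ of mass at least $1/2$ has, after normalization,
$(d-a)$-energy at most $\ee^{CT/N}$. This is less than $\ee^{\delta_0n}$ if $N$ is
large. By (\ref{SRB}), a part of $\pi_\omega$ of mass at least $1/2$ has finite
$a$-energy. Both parts are independent of $\CF_{0,n}$, and Proposition 1 shows that
eventually
\[
\langle\phi_n\pi_\omega,\nu_N\rangle\geq\ee^{-C\gamma T}.
\]
The density of $\nu_N$ is $\ee^{-W_{n,T}}/m(G_N)$ on $\phi_{T,n}G_N$. On that set,
$(1-\alpha)W_{n,T}$ is the sum of $\psi'$ along the backward orbit. Using
(\ref{glue}) and $|W_n|\leq C\gamma T$, we obtain
\[
\liminf_{T\to\infty}\frac1T\ln\int\ee^{-\alpha W_T}d\pi_\omega
\geq(1-\gamma)(e(\alpha)-\epsilon_1)-2N\epsilon-C\gamma .
\]
Let $\epsilon$, and then $\gamma$ and $\epsilon_1$, tend to zero. Continuity in
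$\alpha$ gives a common null set. \done

\subsection{Separated attractor and repeller}

The converse rests on a covering estimate, proved in Appendix C.

\stm{Lemma 7.}{\it Let $D<s<d$. There are $C,c>0$ such that, for every $n$ and every
$r\in[\ee^{-cn},1]$, some $\CF_{0,n}$-measurable union $A$ of at most $Cr^{-s}$ balls
of radius $r$ satisfies $\sup_x\PP\{x_n\notin A\}\leq Cr^c$.}

\medskip\noindent
We prove Theorem 3(b). Choose $s>D$ and $s'>D'$ with $s+s'<d$. Put $g=\phi_1$ and
$\nu'=\phi_{T,1}m$. The density of $\nu'$ is $\ee^{-W_{1,T}}$, so
\[
\int\ee^{-W_T}d\pi_\omega\leq K_0^d\,\langle g\pi_\omega,\nu'\rangle .
\]
Let $r=\ee^{-c_4T}$ with $c_4$ small. Apply Lemma 7 to the forward flow on $[-T,0]$
and to the backward flow on $[1,T]$. It gives sets $A$ and $A'$, independent of $g$,
made of at most $Cr^{-s}$ and $Cr^{-s'}$ balls of radius $r$, with
\[
\E\,\pi_\omega(M\setminus A)+\E\,\nu'(M\setminus A')\leq Cr^c .
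\]
Suppose that $K_0\leq r^{-\epsilon}$ and that $gA$ meets $A'$. Then $g$ sends the
centre of a ball of $A$ to within $2r^{1-\epsilon}$ of the centre of a ball of $A'$.
By (\ref{one}), this has probability at most $Cr^{d(1-\epsilon)-s-s'}$, which is
exponentially small in $T$ for small $\epsilon$. So eventually $gA$ and $A'$ are
disjoint, and then
\[
\langle g\pi_\omega,\nu'\rangle\leq
\big\langle g(\pi_\omega|_{M\setminus A}),\nu'\big\rangle
+\big\langle g\pi_\omega,\nu'|_{M\setminus A'}\big\rangle .
\]
By (\ref{one}) again, the right hand side has mean at most $Cr^c$. Markov's
inequality and the Borel-Cantelli lemma finish the proof. \done

\section{Conclusions}
\label{sec:concl}

For almost every realization of a non-degenerate stochastic flow, the generating
functions of time averages are given by the same variational formula as for Anosov
systems. When the Lyapunov dimensions of the attractor and of the repeller add up to
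more than $d$, the full large deviation principle and the Gallavotti-Cohen relation
follow. Hyperbolicity plays no role. The overlap, on the other hand, is needed: when
the sum is less than $d$, the stationary relation is false.

Several questions remain. For reversible flows with $d/2<D\leq d-1$, we have
identified the steady-state generating function only near $\alpha=0$ and $\alpha=1$.
We say nothing about the steady state at $D+D'=d$. Without (O), we have the
generating function with respect to the volume, but not the full large deviation
principle. An almost sure version of the multiplicative relation of \cite{CG}, for
the whole vector of stretching exponents, is not treated here. Finally, the proofs
use the independence of the increments of the forcing in an essential way, and they
do not apply to autonomous deterministic systems.

\appendix

\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

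{\bf Proof of Lemma 1.} We use the interior estimate for hypoelliptic equations
\cite{Hor,Kohn} in the following form. Let $q\geq0$ solve a forward Kolmogorov
equation satisfying the parabolic H\"ormander condition on $(1/2,2)\times O$, and let
$O'$ be relatively compact in $O$. Then
\[
\|q(1,\cdot)\|_{C^1(O')}\leq C\int_{1/2}^2\int_Oq .
\]
The constant is uniform when the vector fields depend smoothly on a parameter in a
compact set and the condition holds for all its values.

For $0<\varepsilon\leq\varepsilon_0$, use the coordinates $y'=\exp_y(\varepsilon v)$
with $1/4<|v|<4$. The lift of a vector field to $M\times M$ is tangent to the
diagonal. In the coordinates $(y,v)$ it therefore depends smoothly on
$\varepsilon\in[0,\varepsilon_0]$, and at $\varepsilon=0$ it is the lift to $TM$. By
(N1), the interior estimate holds uniformly in $\varepsilon$. The transition density
in these coordinates is $\varepsilon^dQ_t$, up to a factor that is uniformly smooth
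and positive. Taking $\varepsilon=\rho'$, we get
\[
\rho'^{\,d}Q_1+\rho'^{\,d+1}|\nabla_{y'}Q_1|\leq
C\sup_{t\leq2}\PP\{\rho'/4<|x_t-x'_t|<4\rho'\}\leq C\min(\rho/\rho',\rho'/\rho)^{d+1}.
\]
The last step uses the moments of $K_0K_1$. For $\rho'>\varepsilon_0$, the same bound
holds without rescaling. Both inequalities in (\ref{Q1}) follow. \done

\section*{Appendix B}
\setcounter{section}{2}\setcounter{equation}{0}

Fix $\mu\in\CM_e$, with $k,\Lambda,h,I$ as in Sect.\,\ref{sec:res}, and a small
$\epsilon>0$. Constants may depend on $\mu$ but not on $\epsilon$. Write
$w=(w^u,w^c)\in\R^k\times\R^{d-k}$ and $|w|=\max(|w^u|,|w^c|)$. Pesin theory
\cite{LY1,KL} provides a measurable function $\ell\geq1$ with
$|\ln\ell\circ\Theta-\ln\ell|\leq\epsilon$. For $\mu$-almost every $z=(\omega,x)$, it
also provides a chart $\chi_z$ on the unit ball, with $\chi_z(0)=x$ and the following
properties.
\begin{itemize}
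\item The Lipschitz constants of $\chi_z$ and $\chi_z^{-1}$ are at most $1$ and
$\ell(z)$. The image of the ball $\{|w|<1/\ell(z)\}$ contains $B(x,\ell(z)^{-2})$.
\item On that ball, $\chi_{\Theta z}^{-1}\phi_1\chi_z$ agrees with a $C^1$ map $F_z$ of
$\R^d$ such that $F_z(0)=0$ and $\|\nabla F_z-A_z\oplus B_z\|\leq\epsilon$ everywhere.
The logarithms of the singular values of $A_z$ are within $\epsilon$ of the positive
exponents of $\mu$, and $\|B_z\|\leq\ee^\epsilon$.
\end{itemize}
Let $F^t$ be the composition of $t$ such maps along the orbit of $z$, and put
$\Psi(w)=((F^nw)^u,w^c)$.

Each $F_z$ preserves the cone $|w^c|\leq|w^u|$ and expands its vectors. It sends a
1-Lipschitz graph over $\R^k$ onto another one. The induced map of $\R^k$ has
derivative within $\epsilon$ of $A_z$. Applying this to the planes $w^c={\rm const}$,
we see that
\begin{equation}
\Psi\ \text{ is a diffeomorphism of }\R^d,\qquad
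\big|\ln|\det\nabla\Psi|-n\Lambda\big|\leq C\epsilon n .
\label{Psi}
\end{equation}
Until $F^tw$ enters the cone, its norm grows by a factor of at most $\ee^{2\epsilon}$
per step. From then on, its norm is at most $|(F^nw)^u|$. Hence
\begin{equation}
|F^tw|\leq\ee^{2\epsilon n}|\Psi(w)|\qquad(0\leq t\leq n).
\label{tube}
\end{equation}
If an orbit stays within $\ell(\Theta^tz)^{-2}$ of $x_t$ for $0\leq t\leq n$, its
initial point has $|\Psi|\leq1$. By (\ref{Psi}),
\begin{equation}
m\{x':|x'_t-x_t|<\ell(\Theta^tz)^{-2}\ \text{ for }\ 0\leq t\leq n\}
\leq C\ee^{-n(\Lambda-C\epsilon)}.
\label{upper}
\end{equation}

For $n$ large with $\ell(z)\leq\ee^{\epsilon n}$, define the box
$\CB=\chi_z\Psi^{-1}\{|w|<\ee^{-5\epsilon n}\}$. By (\ref{tube}), its orbits stay in
the charts, and within $\ee^{-3\epsilon n}$ of the orbit of $x$. The set
$\CB\cap B(y,r)\cap\phi_n^{-1}B(y',r')$ is sent by $\Psi\chi_z^{-1}$ to a set on which
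$w^c$ varies by at most $2r\ee^{\epsilon n}$ and $w^u$ by at most
$2r'\ee^{2\epsilon n}$. So (\ref{Psi}) gives
\begin{equation}
m(\CB)\geq\ee^{-n(\Lambda+C\epsilon)},\qquad
m\big(\CB\cap B(y,r)\cap\phi_n^{-1}B(y',r')\big)\leq\ee^{C\epsilon n}r^{d-k}r'^{\,k}m(\CB).
\label{box}
\end{equation}

\stm{Proof of Lemma 4.}Let $\mu_\omega$ be the conditional measures of $\mu$, and let
$B_n(x,\rho)$ be the set of points whose orbits stay $\rho$-close to that of $x$ up to
time $n$. The Brin-Katok formula for random maps \cite{Zhu} states that, $\mu$-almost
everywhere,
\[
\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\ln\mu_\omega(B_n(x,\rho))=h .
\]
For almost every $\omega$, we can thus find $\rho>0$ and a set of $\mu_\omega$-measure
at least $1/2$ on which, for all large $n$,
\[
\mu_\omega(B_n(x,\rho))\leq\ee^{-n(h-\epsilon)},\qquad\ell\leq\ee^{\epsilon n},\qquad
|S_n\psi-n\mu(\psi)|\leq\epsilon n .
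\]
A maximal $(n,\rho)$-separated subset of it has at least $\ee^{n(h-\epsilon)}/2$ points,
and their boxes are disjoint for large $n$. Let $E_n$ be the union of these boxes. By
(\ref{box}) and the Lipschitz property of $\psi$, it satisfies (i)--(iii) on $[0,n]$,
with $C\epsilon n$ in place of $\delta T$. This holds for all $n\geq n_0(\omega)$, where
$n_0$ is almost surely finite.

Choose $N_0$ with $\PP\{n_0\leq N_0\}>0$. By the ergodic theorem, each $a\in[-T,T]$ is
followed, within a time $o(T)$, by a time $a'$ at which the shifted noise has
$n_0\leq N_0$. The sums of $\ln K_t$ and of $\|\psi(\omega_t,\cdot)\|_\infty$ over
$[a,a']$ are $o(T)$, uniformly in $a$. Pulling the set for $[a',b]$ back to time $a$, we
get an open set that satisfies (i)--(iii) with $\delta/2$, if $\epsilon$ is small.

This set may depend on the noise outside $[a,b]$, but the properties (i)--(iii) involve
only $\CF_{a,b}$. Fix a countable base of balls and enumerate their finite unions. One of
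these unions lies in our open set and has at least half of its volume, so it satisfies
(i)--(iii). Let $E$ be the first union that satisfies (i)--(iii), and let $E$ be empty if
there is none. \done

\noindent{\bf Proof of Lemma 5.} If $k=0$, then almost surely, for all large $n$, there is
a box of volume at least $\ee^{-C\epsilon n}$ whose orbits stay $\rho_0$-close to one
another. By (\ref{stay}), the volume of the set of such pairs has mean at most
$C\ee^{-cn}$. For small $\epsilon$ this is a contradiction. If $k=d$, then
$\Psi=F^n$, and $\phi_n\CB$ has volume at least $\ee^{-C\epsilon n}$. The same argument
applies to it with the backward flow.

Suppose now that $D\leq k\leq d-1$, so that $\Sigma(k)\leq0$. Take $\sigma=\delta_{x'}$ in
(\ref{pot}), multiply by $|x-x'|^{a\theta}$ and let $x'\to x$. This gives
$\E\,\varsigma_1(\nabla\phi_n)^{-a\theta}\leq C\ee^{-cn}$. The product
$\varsigma_1\cdots\varsigma_k$ is submultiplicative, so (\ref{trick}) and (\ref{King})
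control it from above. Hence there are $\eta,\kappa_0>0$, independent of $\mu$, such that
\[
\E\,m\big\{\varsigma_1\leq\ee^{2\eta n}\ \text{ or }\
\varsigma_1\cdots\varsigma_k\geq\ee^{\eta n}\big\}\leq C\ee^{-\kappa_0n}.
\]
On $E_n$, the expansion of the cone gives $\varsigma_k\geq\ee^{-4\epsilon n}$. So $E_n$
lies in the above set if $4d\epsilon<\eta$. Since $m(E_n)\geq\ee^{-n(I+C\epsilon)}$ for
all large $n$, we conclude that $I\geq\kappa_0$. \done

\noindent{\bf Proof of Lemma 6.} We may assume that $\CA(\mu)<\infty$. Under $\mu$, the
points $x_0$ and $x_1$ have the same law $\bar\mu$. If $x_0$ were independent of the noise,
the law of $x_1$ would be at most $Cm$. Relative entropy decreases under maps, so
$H(\bar\mu|m)\leq H_1(\mu)+C<\infty$.

Choose $\ell_0$ so that $\Gamma=\{\ell\leq\ell_0\}$ has measure at least $1-\epsilon$. For
$z\in\Gamma$ with return time $\tau$, let $j(z)$ be the least positive integer with
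\[
\ee^{-j}<\ell_0^{-2}\prod_{0\leq t<\tau}(\ee^{2\epsilon}K_t)^{-1},
\]
and put $j=0$ outside $\Gamma$. By Kac's formula, $j$ is integrable. Let $\xi(z)$ record
$j(z)$ and the cell of $\CQ_{\ee^{-j}}$ that contains $x$. This partition has finite
entropy. Let $\xi^n$ be its itinerary over $[0,n]$.

Suppose that $z\in\Gamma$, and that $z'$ has the same itinerary and the same noise on
$[0,n]$. Going back to the last visit to $\Gamma$, we see that
$|x_t'-x_t|<\ell(\Theta^tz)^{-2}$ for $0\leq t\leq n$. On $\Gamma$, the conditional law of
$x_0$ given $\xi^n$ and $\CF_{0,n}$ is therefore carried by a set as in (\ref{upper}). Its
entropy relative to $m$ is at least $n(\Lambda-C\epsilon)-C$. Outside $\Gamma$ this relative
entropy is non-negative. Averaging and using the chain rule, we obtain
\[
(1-\epsilon)\,n(\Lambda-C\epsilon)-C\leq H(\bar\mu|m)+H_n(\mu)+H(\xi^n\,|\,\CF_{0,n}),
\]
where the last term is a conditional entropy. Cutting $[0,n]$ into blocks of length $N$
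bounds it by $(n/N)H(\xi^N|\CF_{-N',N'})+O(N+N')$. Divide by $n$, and let $n$, $N'$ and $N$
tend to infinity in this order. The last term then contributes at most $h$. As
$\epsilon\to0$, we get $\Lambda\leq\CA+h$. \done

\section*{Appendix C}

{\bf Proof of Lemma 7.} Let $j$ be the integer part of $s$. Since $\Sigma(s)<0$, we have
$\lambda_{j+1}<0$. For a large $\tau$, put $\beta=\ee^{\tau\lambda_{j+1}}$. The number of
cells of $\CQ_{\beta\rho}$ that meet $\phi_\tau\bar B(x,\rho)$ is at most $C(\beta\rho)^{-d}$
times the volume of the $\beta\rho$-neighbourhood of that set. Let $N(x)$ be the supremum of
this bound over $\rho\leq\rho_0$. Then $\ln N$ has all exponential moments. Uniformly in $x$,
\[
\limsup_{\rho_0\to0}N(x)\leq C\prod_i\max\big(1,\ \varsigma_i(\nabla\phi_\tau(x))/\beta\big).
\]
By (\ref{King}), the expected logarithm of the right hand side is
\[
\tau\sum_{i\leq j}(\lambda_i-\lambda_{j+1})+o(\tau)=\tau\Sigma(s)-s\ln\beta+o(\tau).
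\]
For large $\tau$ and small $\rho_0$, (\ref{trick}) therefore gives
$\sup_x\E(\beta^sN(x))^\theta=\gamma<1$.

Let $q$ be the least integer with $\beta^q\leq r$. The condition $r\geq\ee^{-cn}$ ensures
that $q\tau\leq n$, except for bounded $n$, where the lemma is trivial. We use the last $q$
intervals of length $\tau$ in $[0,n]$. A chain is a sequence of cells
$P_i\in\CQ_{\rho_0\beta^i}$, $0\leq i\leq q$, such that $P_{i+1}$ meets the image of $P_i$
over the corresponding interval. Let $n_i$ be the number of cells that meet this image.
Summing successively over $P_q,\dots,P_1$ gives
\[
\sum_{\rm chains}\ \prod_{i<q}n_i^{-1}\leq\#\CQ_{\rho_0}.
\]
So at most $C\beta^{-sq}\leq Cr^{-s}$ chains have $\prod n_i\leq\beta^{-sq}$. Let $A$ be a
union of balls of radius $r$, one containing the last cell of each such chain. Every orbit
determines a chain, and $n_i$ is at most the value of $N$ at the corresponding point of the
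orbit. The intervals carry independent noise, so
\[
\PP\{x_n\notin A\}\leq\PP\Big\{\prod_{i<q}\beta^sN_i>1\Big\}\leq\gamma^q\leq Cr^c,
\]
where $N_i$ denotes that value. \done

\begin{thebibliography}{99}\small

\bibitem{Bax} P. Baxendale: Lyapunov exponents and relative entropy for a stochastic flow of
diffeomorphisms. Probab. Theory Rel. Fields {\bf81} (1989), 521

\bibitem{BS} P. Baxendale, D. Stroock: Large deviations and stochastic flows of
diffeomorphisms. Probab. Theory Rel. Fields {\bf80} (1988), 169

\bibitem{BG} F. Bonetto, G. Gallavotti: Reversibility, coarse graining and the chaoticity
principle. Commun. Math. Phys. {\bf189} (1997), 263

\bibitem{BGG} F. Bonetto, G. Gallavotti, G. Gentile: A fluctuation theorem in a random
environment. arXiv:nlin/0605001

\bibitem{CG} R. Chetrite, K. Gaw\c{e}dzki: Fluctuation relations for diffusion processes.
Commun. Math. Phys. {\bf282} (2008), 469

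\bibitem{CJPS} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet, A. Shirikyan: What is a fluctuation
theorem? arXiv:2602.11768

\bibitem{DKK} D. Dolgopyat, V. Kaloshin, L. Koralov: Sample path properties of the stochastic
flows. Ann. Probab. {\bf32} (2004), 1

\bibitem{DO} A. Douady, J. Oesterl\'e: Dimension de Hausdorff des attracteurs. C. R. Acad. Sci.
Paris {\bf290} (1980), 1135

\bibitem{DFGV} D. Dragi\v{c}evi\'c, G. Froyland, C. Gonz\'alez-Tokman, S. Vaienti: A spectral
approach for quenched limit theorems for random hyperbolic dynamical systems. Trans. Amer.
Math. Soc. {\bf373} (2020), 629

\bibitem{ECM} D. Evans, E. Cohen, G. Morriss: Probability of second law violations in shearing
steady states. Phys. Rev. Lett. {\bf71} (1993), 2401

\bibitem{ES} D. Evans, D. Searles: Equilibrium microstates which generate second law violating
steady states. Phys. Rev. E {\bf50} (1994), 1645

\bibitem{Fal} K. Falconer: The Hausdorff dimension of self-affine fractals. Math. Proc. Camb.
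Phil. Soc. {\bf103} (1988), 339

\bibitem{FGV} G. Falkovich, K. Gaw\c{e}dzki, M. Vergassola: Particles and fields in fluid
turbulence. Rev. Mod. Phys. {\bf73} (2001), 913

\bibitem{GC} G. Gallavotti, E. Cohen: Dynamical ensembles in stationary states. J. Stat. Phys.
{\bf80} (1995), 931

\bibitem{GZG} A. Giuliani, F. Zamponi, G. Gallavotti: Fluctuation relation beyond linear
response theory. arXiv:cond-mat/0412455

\bibitem{HM} M. Hairer, J. Mattingly: Yet another look at Harris' ergodic theorem for Markov
chains. Progr. Probab. {\bf63} (2011), 109

\bibitem{Hor} L. H\"ormander: Hypoelliptic second order differential equations. Acta Math.
{\bf119} (1967), 147

\bibitem{Kif88} Y. Kifer: A note on integrability of $C^r$-norms of stochastic flows and
applications. Lecture Notes in Math. {\bf1325} (1988), 125

\bibitem{Kifer} Y. Kifer: Large deviations in dynamical systems and stochastic processes.
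Trans. Amer. Math. Soc. {\bf321} (1990), 505

\bibitem{KL} Y. Kifer, P.-D. Liu: Random dynamics. In: Handbook of Dynamical Systems, Vol. 1B,
Elsevier 2006

\bibitem{Kohn} J. Kohn: Pseudo-differential operators and hypoellipticity. Proc. Symp. Pure
Math. {\bf23} (1973), 61

\bibitem{Kunita} H. Kunita: Stochastic Flows and Stochastic Differential Equations. Cambridge
University Press 1990

\bibitem{Kur98} J. Kurchan: Fluctuation theorem for stochastic dynamics. J. Phys. A {\bf31}
(1998), 3719

\bibitem{Kur07} J. Kurchan: Gallavotti-Cohen theorem, chaotic hypothesis and the zero-noise
limit. arXiv:cond-mat/0612397

\bibitem{LS} J. Lebowitz, H. Spohn: A Gallavotti-Cohen-type symmetry in the large deviation
functional for stochastic dynamics. J. Stat. Phys. {\bf95} (1999), 333

\bibitem{LY1} F. Ledrappier, L.-S. Young: Entropy formula for random transformations. Probab.
Theory Rel. Fields {\bf80} (1988), 217

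\bibitem{LY2} F. Ledrappier, L.-S. Young: Dimension formula for random transformations. Commun.
Math. Phys. {\bf117} (1988), 529

\bibitem{LeJan} Y. Le Jan: \'Equilibre statistique pour les produits de diff\'eomorphismes
al\'eatoires ind\'ependants. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf23} (1987), 111

\bibitem{LZ} P.-D. Liu, Y. Zhao: Large deviations in random perturbations of Axiom A basic sets.
J. London Math. Soc. {\bf68} (2003), 148

\bibitem{LZZ} X. Liu, X. Zhou, X. Zhou: Quenched large deviation estimates for skew product
systems with the almost-sure fiber specification property. arXiv:2611.10350

\bibitem{Mane} R. Ma\~n\'e: A proof of Pesin's formula. Ergodic Theory Dynam. Systems {\bf1}
(1981), 95

\bibitem{Mat} P. Mattila: Hausdorff dimension and capacities of intersections of sets in
$n$-space. Acta Math. {\bf152} (1984), 77

\bibitem{RSY} F. Rassoul-Agha, T. Sepp\"al\"ainen, A. Yilmaz: Averaged vs.\ quenched large
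deviations and entropy for random walk in a dynamic random environment. arXiv:1607.07000

\bibitem{Young} L.-S. Young: Some large deviation results for dynamical systems. Trans. Amer.
Math. Soc. {\bf318} (1990), 525

\bibitem{Zhu} Y. Zhu: Two notes on measure-theoretic entropy of random dynamical systems. Acta
Math. Sin. (Engl. Ser.) {\bf25} (2009), 961

\end{thebibliography}

\end{document}
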